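\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\by}{\overline{y}}
\newcommand{\bu}{\overline{u}}
\newcommand{\bp}{\overline{p}}
\newcommand{\cH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}
\title[Long-time behavior for constrained LQ problems]{Convexity and the long-time behavior of the Hamilton-Jacobi-Bellman equation for constrained LQ control problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteve, Kouhkouh, Pighin and Zuazua proved that the value function of a linear-quadratic problem with constrained controls and a general final cost equals $W(x)+V_sT+\lambda+o(1)$ for large horizons $T$, and that $W$ is, up to a constant, the only solution of the ergodic equation which is bounded from below. We give a short, self-contained proof of both statements. After a quadratic function is subtracted from the value functions, everything follows from convexity and dynamic programming. We need no turnpike theorem, no optimal controls and no comparison theorem for viscosity solutions. The state matrix may be singular, and stabilizability is required only to the steady optimum.
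\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and setting}

Over a long time interval, the optimal cost of a control problem is expected to split into three parts: the cost of approaching the best steady state, the cost of staying there, and the cost of leaving it at the end. For linear-quadratic (LQ) problems with constrained controls, this was established in \cite{EKPZ}, together with a uniqueness theorem for the ergodic Hamilton-Jacobi-Bellman (HJB) equation. Our purpose is to reach these results by a shorter route.

Fix real matrices $A,C$ of size $n\times n$ and $B$ of size $n\times m$, a target $z\in\R^n$, a nonempty closed convex set $U\subseteq\R^m$, possibly unbounded, and a final cost $g:\R^n\to\R$. The trajectory issued from $x$ with control $u$ is the solution of
\begin{equation}\label{ode}
\dot y=f(y,u):=Ay+Bu,\qquad y(0)=x .
\end{equation}
With $J_s(u,x):=\frac12\|u\|^2+\frac12\|Cx-z\|^2$ and $\mathcal U_T:=L^2(0,T;U)$, the value function is
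\[
V(x,T):=\inf_{u\in\mathcal U_T}\left\{\int_0^TJ_s(u,y)\,ds+g(y(T))\right\}.
\]
The steady problem is
\[
V_s:=\min_{M_s}J_s,\qquad M_s:=\{(u,x)\in U\times\R^n\ :\ Ax+Bu=0\}.
\]

We assume that $M_s\neq\emptyset$ and that $(A,C)$ is \emph{detectable}, that is, for some matrix $F$ all the eigenvalues of $A_F:=A-FC$ have negative real part. On the subspace $\{Ax+Bu=0\}$ we then have $x=-A_F^{-1}(FCx+Bu)$, so $J_s$ is strictly convex and coercive there. Hence the steady problem has a unique minimizer $(\bu,\by)$.

\subsection{Stabilizability under control constraints}

\begin{definition}\label{def:stab}
The system is \emph{stabilizable to the steady optimum} if, for each $x\in\R^n$, there is $u\in L^2_{loc}(0,\infty;U)$ such that $u-\bu$ and $y-\by$ belong to $L^1\cap L^2$ on $(0,\infty)$.
\end{definition}

The $U$-stabilizability of \cite[Definition 1.1]{EKPZ} asks for the same property with \emph{every} controlled trajectory $(y_1,u_1)$ in place of $(\by,\bu)$, and for a bound on the norms which is linear in $\|x-y_1(0)\|$. It therefore implies Definition \ref{def:stab}.

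\subsection{Main result}

Set $L(x,u):=J_s(u,x)-V_s$. Let $\mathscr A_x$ be the set of controls $u\in L^2_{loc}(0,\infty;U)$ for which $L(y,u)\in L^1(0,\infty)$, and define
\[
W(x):=\inf_{u\in\mathscr A_x}J_{\infty,x}(u),\qquad J_{\infty,x}(u):=\int_0^\infty L(y,u)\,ds .
\]
Since $L$ is a polynomial of degree two vanishing at $(\by,\bu)$, the control of Definition \ref{def:stab} belongs to $\mathscr A_x$. The ergodic equation with constant $c\in\R$ is
\begin{equation}\label{erg}
c+\max_{u\in U}\left\{-\nabla\varphi(x)\cdot(Ax+Bu)-\tfrac12\|u\|^2\right\}=\tfrac12\|Cx-z\|^2,\qquad x\in\R^n .
\end{equation}
As in \cite{EKPZ}, viscosity solutions are continuous by definition.

\begin{theorem}\label{main}
Assume that $(A,C)$ is detectable, that $M_s\ne\emptyset$ and that the system is stabilizable to the steady optimum. Let $g$ be continuous and bounded from below.
\begin{enumerate}[label=(\roman*)]
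\item The limit $\lambda:=\lim_{T\to\infty}\big(V(\by,T)-V_sT\big)$ exists in $\R$, and
\[
V(x,T)-V_sT\longrightarrow W(x)+\lambda\qquad\text{as }T\to\infty,
\]
uniformly for $x$ in bounded sets.
\item The function $W$ is bounded from below and is a viscosity solution of \eqref{erg} with $c=V_s$. If $\varphi$ is a viscosity solution of \eqref{erg} bounded from below, then $c=V_s$ and $\varphi=W+\varphi(\by)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.3]{EKPZ}. There, $(A,B)$ is $U$-stabilizable, $g$ is locally Lipschitz and $A$ is invertible, which gives $M_s\neq\emptyset$. Our hypotheses are strictly weaker. For instance, they hold for $\dot y=u$, $U=[-1,1]$, $C=1$, $z=0$. In this example $A=0$, and $U$-stabilizability fails because every trajectory satisfies $\|y\|_{L^1}\ge x^2/2$.
\end{remark}

\subsection{Related literature}

The only earlier proof we know of for this setting is that of \cite{EKPZ}. It starts from a pointwise turnpike theorem, obtained from an observability estimate and a modification of the optimal control on an intermediate arc. Combined with Lipschitz estimates, which rely on stabilization to arbitrary trajectories, this gives (i). Uniqueness in (ii) is then deduced from (i) through a quoted theorem which identifies the viscosity solution of the evolution equation with the value function.

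From \cite{EKPZ} we keep the monotonicity of $V(\by,T)-V_sT$ and the two-sided use of dynamic programming. We also borrow two tools from dissipativity theory \cite{Wi}. The first is the modification of the running cost by a storage function, as in \cite{AAR}. Quadratic storage functions were obtained from detectability by Gr\"une and Guglielmi \cite{GG}, and by Li and Guglielmi \cite{LG} for discrete-time problems whose steady optimum may saturate the constraints. Lemma \ref{lem:storage} is a version of their construction. The second tool is to cut a trajectory at a single time when it is close to $\by$. A\v{s}kovi\'c, Tr\'elat and Zidani \cite{ATZ} do this to expand the value function of nonlinear dissipative problems with fixed endpoints. They assume a compact control set containing $\bu$ in its interior, local controllability and bounded optimal trajectories, so their result does not cover the present one. See \cite{TZ} for a survey.

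What we add is the use of convexity at the two places where these tools do not suffice. First, although $g$ is not convex, a convex combination of two controls gives equicontinuity of $V(\cdot,T)$. Second, the modified infinite horizon value function is convex, so its supporting hyperplanes provide test functions for any other solution. This reduces the lower bound in the uniqueness statement to one application of the definition of supersolution.

\subsection{Known results on Hamilton-Jacobi equations}

The Hamiltonian in \eqref{erg} is in general not coercive, so results on long-time behavior in the whole space such as \cite{BLNP} do not apply. For related uniqueness theorems, see \cite{Ma} for solutions bounded from below of exit time problems, and \cite{Go} for convex solutions. Several classical devices appear below: following trajectories backwards to obtain the equation at subgradients \cite{BJ}, interpolating with a strict subsolution \cite{Is}, a bounded change of unknown of Kruzhkov type, and the suboptimality principle (see \cite{BCD} for the last two). We prove each in the form we need.

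The paper is organized as follows. \textbf{Subsection \ref{sec:storage}} modifies the running cost. \textbf{Subsection \ref{sec:infinite}} studies $W$ and shows that it solves \eqref{erg}. \textbf{Subsection \ref{sec:proof}} proves convergence and uniqueness. \textbf{Section \ref{sec:concl}} contains final comments, and \textbf{Appendix \ref{app}} recovers the turnpike property as a corollary.

\section{Infinite horizon problem and proof of Theorem \ref{main}}

The hypotheses of Theorem \ref{main} are in force from now on. The letter $K$ denotes positive constants which may change from line to line. We use without comment that a convex function $w:\R^n\to\R$ is continuous and has a nonempty subdifferential $\partial w(x)$ at every point.

\subsection{A first consequence of detectability}\label{sec:storage}

\begin{lemma}\label{lem:storage}
Write $\xi=x-\by$ and $v=u-\bu$. There exist $\bp\in\R^n$, a symmetric positive definite matrix $P$ and $\delta>0$ such that, with
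\[
S(x):=\bp\cdot\xi-P\xi\cdot\xi,\qquad r(x,u):=L(x,u)+\nabla S(x)\cdot f(x,u),
\]
the function $r$ is convex, $r(\by,\bu)=0$, and on $\R^n\times U$ we have
\begin{align}
L(x,u)+\bp\cdot f(x,u)&\ge\tfrac12\|C\xi\|^2+\tfrac12\|v\|^2,\label{mult}\\
r(x,u)&\ge\delta\big(\|\xi\|^2+\|v\|^2\big).\label{coer}
\end{align}
\end{lemma}

\begin{proof}
The set $\{(f(x,u),s): x\in\R^n,\ u\in U,\ s>L(x,u)\}$ is convex, and it does not contain the origin by the definition of $V_s$. By separation, there is $(\bp,\mu)\ne0$ with $\mu\ge0$ and $\mu L+\bp\cdot f\ge0$ on $\R^n\times U$. If $\mu=0$, then $\bp\cdot y$ is nondecreasing along all trajectories, and the point $\by+\bp$ cannot be stabilized to $\by$. So we may take $\mu=1$. Now
\[
L+\bp\cdot f=\Lambda(\xi,v)+\tfrac12\|C\xi\|^2+\tfrac12\|v\|^2
\]
with $\Lambda$ linear. Replacing $(\xi,v)$ by $(t\xi,tv)$ and letting $t\downarrow0$ shows that $\Lambda(\xi,v)\ge0$ when $u\in U$. This is \eqref{mult}.

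The matrix $P_0:=\int_0^\infty e^{tA_F^*}e^{tA_F}dt$ satisfies $2P_0\xi\cdot A_F\xi=-\|\xi\|^2$. Since $f=A_F\xi+FC\xi+Bv$, Young's inequality gives $K_0>0$ such that
\[
2P_0\xi\cdot f\le-\tfrac12\|\xi\|^2+K_0\big(\|C\xi\|^2+\|v\|^2\big)\qquad\text{for all }\xi,v.
\]
Take $P=P_0/(4K_0)$. Then $r-\Lambda=\frac12\|C\xi\|^2+\frac12\|v\|^2-2P\xi\cdot f$ is a quadratic form in $(\xi,v)$, bounded from below by $\frac1{8K_0}\|\xi\|^2+\frac14\|v\|^2$. The remaining claims follow.
\end{proof}

Along any trajectory, we write $\int r$ for $\int r(y,u)\,ds$. The chain rule gives
\begin{equation}\label{rot}
\int_0^tL(y,u)\,ds=S(x)-S(y(t))+\int_0^tr .
\end{equation}
By \eqref{coer} and $\dot y=A(y-\by)+B(u-\bu)$, both $\|\dot y\|^2$ and $\frac{d}{dt}\|y-\by\|^2$ are at most $Kr$. Hence, with $K$ independent of $x$, $u$ and $t$,
\begin{equation}\label{energy}
\|y(t)-\by\|^2+\int_0^t\|\dot y\|^2ds\le\|x-\by\|^2+K\int_0^tr .
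\end{equation}

The equation is transformed in the same way. Set
\[
\cH(x,q):=\max_{u\in U}\{-q\cdot f(x,u)-r(x,u)\}.
\]
This function is convex in $q$. It is continuous, being a polynomial plus a finite convex function of $q+\nabla S(x)$. By \eqref{coer},
\begin{equation}\label{strict}
\cH(x,0)\le-\delta\|x-\by\|^2 .
\end{equation}
Since $S$ is smooth, $\varphi$ is a viscosity solution of \eqref{erg} if and only if $\phi:=\varphi-S$ is a viscosity solution of
\begin{equation}\label{erg2}
\cH(x,\nabla\phi)=\kappa,\qquad\text{where }\kappa:=V_s-c .
\end{equation}

\subsection{The infinite horizon problem}\label{sec:infinite}

Set $w:=W-S$.

\begin{lemma}\label{lem:w}
If $u\in\mathscr A_x$, then $y(t)\to\by$ as $t\to\infty$ and $J_{\infty,x}(u)=S(x)+\int_0^\infty r$. The function $w$ is finite, nonnegative and convex, $w(\by)=0$, and
\begin{equation}\label{dppw}
w(x)=\inf_{u\in\mathcal U_t}\left\{\int_0^tr+w(y(t))\right\}\qquad(t\ge0).
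\end{equation}
Moreover, $W$ is bounded from below.
\end{lemma}

\begin{proof}
Let $u\in\mathscr A_x$. As $S$ is bounded from above, \eqref{rot} gives $\int_0^\infty r<\infty$. By \eqref{coer} and \eqref{energy}, $u-\bu\in L^2$ and $y-\by\in H^1(0,\infty;\R^n)$, so $y(t)\to\by$. Letting $t\to\infty$ in \eqref{rot} gives the formula for $J_{\infty,x}$. Thus
\[
w(x)=\inf_{u\in\mathscr A_x}\int_0^\infty r\ \in[0,\infty),\qquad w(\by)=0,
\]
and \eqref{dppw} follows by cutting and concatenating controls at time $t$.

Given $u_i\in\mathscr A_{x_i}$, $i=0,1$, and $\theta\in[0,1]$, the value of $L$ along the pair $(1-\theta)(y_0,u_0)+\theta(y_1,u_1)$ is
\[
(1-\theta)L(y_0,u_0)+\theta L(y_1,u_1)-\tfrac{\theta(1-\theta)}2\big(\|u_1-u_0\|^2+\|C(y_1-y_0)\|^2\big),
\]
which is integrable. So convex combinations of admissible pairs are admissible, and $w$ is convex because $r$ is.

It remains to bound $W$. For $u\in\mathscr A_x$, integration of \eqref{mult} yields
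\begin{equation}\label{low}
J_{\infty,x}(u)\ge\bp\cdot(x-\by)+\tfrac12E^2,\qquad E^2:=\|C(y-\by)\|_{L^2}^2+\|u-\bu\|_{L^2}^2 .
\end{equation}
Consider the seminorm $N(\zeta):=(\int_0^1\|Ce^{tA}\zeta\|^2dt)^{1/2}$ on $\R^n$. If $N(\zeta)=0$, then $Ce^{tA}\zeta\equiv0$ by analyticity. The control $\bu$ then gives $L\equiv0$ from both points $\by\pm\zeta$, and \eqref{low} forces $\bp\cdot\zeta=0$. The dimension being finite, it follows that $|\bp\cdot\zeta|\le KN(\zeta)$ for all $\zeta$. Finally, $N(x-\by)\le KE$ by variation of constants. So \eqref{low} gives $J_{\infty,x}(u)\ge\frac12E^2-KE\ge-K^2/2$, with $K$ independent of $x$ and $u$.
\end{proof}

\begin{lemma}\label{lem:sol}
We have $\cH(x,q)=0$ for all $x\in\R^n$ and $q\in\partial w(x)$. In particular, $W$ is a viscosity solution of \eqref{erg} with $c=V_s$.
\end{lemma}

\begin{proof}
Let $a\in U$, and solve $\dot y=f(y,a)$, $y(0)=x$, for negative times. By \eqref{dppw},
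\[
q\cdot(y(-t)-x)\le w(y(-t))-w(x)\le\int_{-t}^0r(y,a)\,ds .
\]
Dividing by $t\downarrow0$ gives $-q\cdot f(x,a)\le r(x,a)$. Hence $\cH(x,q)\le0$.

Conversely, for $t\in(0,1)$ choose $u$ with $\int_0^tr+w(y(t))\le w(x)+t^2$. Then
\[
-\int_0^t\cH(y(s),q)\,ds\le\int_0^tr+q\cdot(y(t)-x)\le\int_0^tr+w(y(t))-w(x)\le t^2 .
\]
Since $\int_0^tr\le w(x)+1$, estimate \eqref{energy} gives $\|y(s)-x\|\le K\sqrt t$ on $[0,t]$, with $K$ independent of $t$. Dividing by $t\downarrow0$, we get $\cH(x,q)\ge0$.

For the last claim, note that if a $C^1$ function touches the convex function $w$ at $x$, from above or from below, then its gradient at $x$ lies in $\partial w(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

Set $h(x,T):=V(x,T)-V_sT-S(x)$ and $G:=g-S$. The function $G$ is continuous and bounded from below. By \eqref{rot}, and then by cutting and concatenating controls,
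\begin{align}
h(x,T)&=\inf_{u\in\mathcal U_T}\left\{\int_0^Tr+G(y(T))\right\}\label{h}\\
&=\inf_{u\in\mathcal U_t}\left\{\int_0^tr+h(y(t),T-t)\right\}\qquad(0\le t<T).\label{dpph}
\end{align}
We call a control \emph{$\varepsilon$-optimal} if its cost in \eqref{h} is at most $h(x,T)+\varepsilon$.

\begin{lemma}\label{lem:h}
For each $R>0$ there is $K$ such that $\int_0^Tr\le K$ for every $1$-optimal control, whenever $\|x\|\le R$ and $T>0$. Moreover, there is $\lambda\in\R$ such that
\begin{equation}\label{joint}
h(x,T)\longrightarrow\lambda\qquad\text{as }(x,T)\to(\by,\infty).
\end{equation}
\end{lemma}

\begin{proof}
Let $\|x\|\le R+1$. A control in $\mathscr A_x$ with $\int_0^\infty r\le w(x)+1$ has its trajectory in a fixed ball, by \eqref{energy} and the continuity of $w$. Using it in \eqref{h} gives $\inf G\le h(x,T)\le K$, with $K$ independent of $x$ and $T$. Consequently, every $1$-optimal control satisfies $\int_0^Tr\le K$, and $\|y(T)\|\le K$ by \eqref{energy}.

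Now let $\|x\|,\|x'\|\le R$ with $\theta:=\|x'-x\|\in(0,1]$. Then $x'=(1-\theta)x+\theta x_1$ for some $x_1$ with $\|x_1\|\le R+1$. Take a $\theta$-optimal control $u$ for $x$ and a $1$-optimal control $u_1$ for $x_1$, and apply $(1-\theta)u+\theta u_1$ from $x'$. Since $r$ is convex and nonnegative on $\R^n\times U$,
\begin{align*}
h(x',T)&\le\int_0^Tr(y,u)\,ds+\theta\int_0^Tr(y_1,u_1)\,ds+G\big((1-\theta)y(T)+\theta y_1(T)\big)\\
&\le h(x,T)+\theta+K\theta+\omega(2K\theta),
\end{align*}
where $\omega$ is a modulus of continuity of $G$ on the ball of radius $K$. Thus the functions $h(\cdot,T)$ are equicontinuous on bounded sets.

Taking $u\equiv\bu$ in \eqref{dpph} shows that $h(\by,\cdot)$ is nonincreasing. Being bounded from below, it has a finite limit $\lambda$, and equicontinuity gives \eqref{joint}.
\end{proof}

Since $S(\by)=0$, this $\lambda$ is the limit in Theorem \ref{main}(i). The first sentence of (ii) is contained in Lemmas \ref{lem:w} and \ref{lem:sol}. We prove the rest in three steps.

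\begin{proof}[Proof of Theorem \ref{main}]
\textit{Step 1:} \textbf{Convergence.}
Let $x$ range over a bounded set and let $T\ge1$. If a control satisfies $\int_0^Tr\le K$, then by \eqref{coer} there is $t\in[0,T/2]$ with $\|y(t)-\by\|^2\le2K/(\delta T)$. At that time, by \eqref{joint} and the continuity of $w$,
\[
h(y(t),T-t)=\lambda+o(1),\qquad w(y(t))=o(1)\qquad\text{as }T\to\infty,
\]
where the errors depend only on $K$ and $T$.

Apply this first to a control in $\mathscr A_x$ with $\int_0^\infty r\le w(x)+1/T$. By \eqref{dpph},
\[
h(x,T)\le\int_0^tr+h(y(t),T-t)\le w(x)+\lambda+o(1).
\]
Apply it next to a $1/T$-optimal control, as Lemma \ref{lem:h} allows. By \eqref{dppw},
\begin{align*}
h(x,T)+\tfrac1T&\ge\int_0^tr+h(y(t),T-t)\\
&\ge w(x)-w(y(t))+h(y(t),T-t)=w(x)+\lambda+o(1).
\end{align*}
Adding $S(x)$ proves (i).

\smallskip
\textit{Step 2:} \textbf{Subsolutions along trajectories.}
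Let $\varphi$ be a viscosity solution of \eqref{erg} bounded from below, so that $\phi=\varphi-S$ solves \eqref{erg2}. We claim that
\begin{equation}\label{subopt}
\phi(x)\le\int_0^T(r+\kappa)+\phi(y(T))\qquad\text{for all }x\in\R^n,\ T>0,\ u\in\mathcal U_T .
\end{equation}
The right-hand side is continuous in $u\in\mathcal U_T$, step functions are dense in $\mathcal U_T$, and the inequality is preserved by concatenation. So we may assume that $u\equiv a\in U$. Fix $\eta>0$ and set, for $k\in\mathbb N$,
\[
\psi_k(x',t):=k\|e^{-tA}(x'-y(t))\|^2-\int_0^t\big(r(y,a)+\kappa+\eta\big)\,ds .
\]
Let $(x_k,t_k)$ maximize $\phi(x')-\psi_k(x',t)$ over the compact set where $0\le t\le T$ and $\|x'-y(t)\|\le1$. The maximum is at least $\phi(x)$, the value at $(x,0)$. Hence $x_k-y(t_k)\to0$ as $k\to\infty$.

Suppose that $k$ is large and $t_k<T$. At $(x_k,t_k)$ we then have $\partial_t\psi_k\ge0$ and, $\phi$ being a subsolution, $-\nabla\psi_k\cdot f(x_k,a)\le r(x_k,a)+\kappa$. The first term of $\psi_k$ is constant along the flow of $f(\cdot,a)$, so
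\[
r(y(t_k),a)+\kappa+\eta=-\partial_t\psi_k-\nabla\psi_k\cdot f(x_k,a)\le r(x_k,a)+\kappa .
\]
This is impossible for large $k$. Therefore $t_k=T$ and $\phi(x)\le\phi(x_k)+\int_0^T(r+\kappa+\eta)$. Letting $k\to\infty$ and $\eta\to0$ proves \eqref{subopt}. The choice $x=\by$, $u\equiv\bu$ shows that $\kappa\ge0$.

\smallskip
\textit{Step 3:} \textbf{Uniqueness.}
For $\varepsilon>0$ let $\chi(s):=s/(1+\varepsilon+\varepsilon s)$, which is smooth and increasing on $(-1,\infty)$. On $[0,\infty)$ it is bounded and $0<\chi'<1$. Since $\varphi$ is bounded from below and $P$ is positive definite, $\phi(x)\to+\infty$ as $\|x\|\to\infty$. Hence $\phi-\chi(w)$ attains its minimum over $\R^n$ at some point $x_0$.

Pick $q\in\partial w(x_0)$ and put $\theta:=\chi'(w(x_0))\in(0,1)$. Near $x_0$, the smooth function
\[
x\longmapsto\chi\big(w(x_0)+q\cdot(x-x_0)\big)
\]
lies below $\chi(w)$, with equality at $x_0$, where its gradient is $\theta q$. It is therefore a test function for the supersolution $\phi$ at $x_0$. By the convexity of $\cH(x_0,\cdot)$, Lemma \ref{lem:sol} and \eqref{strict},
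\[
0\le\kappa\le\cH(x_0,\theta q)\le\theta\,\cH(x_0,q)+(1-\theta)\cH(x_0,0)\le-(1-\theta)\delta\|x_0-\by\|^2 .
\]
So $\kappa=0$, that is $c=V_s$, and $x_0=\by$. The latter gives $\phi\ge\chi(w)+\phi(\by)$, and letting $\varepsilon\to0$ we obtain $\phi\ge w+\phi(\by)$.

For the opposite inequality, take $u\in\mathscr A_x$ in \eqref{subopt} and let $T\to\infty$. As $\kappa=0$ and $y(T)\to\by$, we get $\phi(x)\le\int_0^\infty r+\phi(\by)$. Minimizing over $u$ yields $\phi\le w+\phi(\by)$. Thus $\varphi=W+\varphi(\by)$.
\end{proof}

\section{Conclusions and open problems}\label{sec:concl}

Both parts of Theorem \ref{main} come from one fact: after subtracting $S$, the running cost is convex, coercive, and vanishes only at the steady optimum. The two parts are proved independently of each other, and the evolution equation for $V$ is never used. We mention two questions that the argument does not settle.

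\subsection{Rate of convergence}
Step 1 locates one point of the trajectory within $O(T^{-1/2})$ of $\by$. We have not tried to determine the sharp rate in (i), which may depend on whether $\bu$ saturates the constraint.

\subsection{Nonlinear state equations}
For nonlinear dynamics, a convex combination of trajectories is no longer a trajectory, and $w$ need not be convex. It would be interesting to find substitutes for Lemma \ref{lem:h} and Step 3 which do not assume local controllability at the steady optimum.

\appendix
\section{The turnpike property as a corollary}\label{app}

The following statement is not used above. It recovers \cite[Theorem 1.2]{EKPZ} without the invertibility of $A$, as asked for in \cite[Subsection 3.2]{EKPZ}.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, fix $x\in\R^n$, and let $(y_T,u_T)$ be any optimal pair for $V(x,T)$. Then $\int_0^T(\|y_T-\by\|^2+\|u_T-\bu\|^2)\,ds$ is bounded independently of $T$. Moreover, for each $\varepsilon>0$ there is $\tau>0$ such that $\|y_T(t)-\by\|<\varepsilon$ whenever $T\ge2\tau$ and $t\in[\tau,T-\tau]$.
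\end{corollary}

\begin{proof}
The integral bound follows from Lemma \ref{lem:h} and \eqref{coer}. It provides times $t_1\in[0,\tau]$ and $t_2\in[T-\tau,T-\tau/2]$ with $\|y_T(t_i)-\by\|^2\le K/\tau$. By optimality and \eqref{joint},
\[
\int_{t_1}^{t_2}r=h(y_T(t_1),T-t_1)-h(y_T(t_2),T-t_2)\longrightarrow\lambda-\lambda=0
\]
as $\tau\to\infty$, uniformly in $T\ge2\tau$. We conclude by applying \eqref{energy} with initial time $t_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} D.~Angeli, R.~Amrit and J.~B. Rawlings, \emph{On average performance and stability of economic model predictive control}, IEEE Trans. Automat. Control 57 (2012), 1615--1626.

\bibitem{ATZ} V.~A\v{s}kovi\'c, E.~Tr\'elat and H.~Zidani, \emph{Two-term large-time asymptotic expansion of the value function for dissipative nonlinear optimal control problems}, arXiv:2312.09616.

\bibitem{BCD} M.~Bardi and I.~Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}, Birkh\"auser, Boston, 1997.

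\bibitem{BLNP} G.~Barles, O.~Ley, T.-T. Nguyen and T.~V. Phan, \emph{Large time behavior of unbounded solutions of first-order Hamilton-Jacobi equations in $\R^N$}, Asymptot. Anal. 112 (2019), 1--22.

\bibitem{BJ} E.~N. Barron and R.~Jensen, \emph{Semicontinuous viscosity solutions for Hamilton-Jacobi equations with convex Hamiltonians}, Comm. Partial Differential Equations 15 (1990), 1713--1742.

\bibitem{EKPZ} C.~Esteve, H.~Kouhkouh, D.~Pighin and E.~Zuazua, \emph{The turnpike property and the long-time behavior of the Hamilton-Jacobi-Bellman equation for finite-dimensional LQ control problems}, Math. Control Signals Systems (2022), doi:10.1007/s00498-022-00325-2. Statement numbers refer to arXiv:2006.10430.

\bibitem{Go} R.~Goebel, \emph{Duality and uniqueness of convex solutions to stationary Hamilton-Jacobi equations}, Trans. Amer. Math. Soc. 357 (2005), 2187--2203.

\bibitem{GG} L.~Gr\"une and R.~Guglielmi, \emph{On the relation between turnpike properties and dissipativity for continuous time linear quadratic optimal control problems}, Math. Control Relat. Fields 11 (2021), 169--188.

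\bibitem{Is} H.~Ishii, \emph{A simple, direct proof of uniqueness for solutions of the Hamilton-Jacobi equations of eikonal type}, Proc. Amer. Math. Soc. 100 (1987), 247--251.

\bibitem{LG} Z.~Li and R.~Guglielmi, \emph{Strict dissipativity and turnpike for LQ optimal control problems with possibly boundary reference}, arXiv:2308.14609.

\bibitem{Ma} M.~Malisoff, \emph{Bounded-from-below solutions of the Hamilton-Jacobi equation for optimal control problems with exit times: vanishing Lagrangians, eikonal equations, and shape-from-shading}, NoDEA Nonlinear Differential Equations Appl. 11 (2004), 95--122.

\bibitem{TZ} E.~Tr\'elat and E.~Zuazua, \emph{Turnpike in optimal control and beyond: a survey}, arXiv:2503.20342.

\bibitem{Wi} J.~C. Willems, \emph{Dissipative dynamical systems. Part I: General theory}, Arch. Rational Mech. Anal. 45 (1972), 321--351.

\end{thebibliography}
\end{document}
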